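\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\om}{{\omega}}
\newcommand{\si}{{\sigma}}
\newcommand{\ga}{{\gamma}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\p}{{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\NI}{\noindent}
\newcommand{\MS}{\medskip}
\newcommand{\QED}{\hfill$\Box$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\title{The cubic forms of projective threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

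\begin{document}

\begin{abstract}
We study the intersection form of a smooth complex projective threefold. By applying the Hodge index theorem to its prime divisors, we show that this cubic form is hyperbolic unless the threefold contains a non-movable surface $E$ with $E^3>0$. This answers a question of Wilson on the topology of Calabi--Yau threefolds, for every value of the second Betti number. It follows that the cubic form of any Calabi--Yau threefold either is hyperbolic or has a Hessian of rank at most nine at some nonzero class. The proof uses another new fact: on a threefold, every class in the interior of the movable cone of curves is the square of a divisor class.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{W2} Wilson asks which $6$-manifolds carry Calabi--Yau structures. By Wall \cite{Wall}, the topology places almost no constraint on the cubic form $x\mapsto x^3$ on the second cohomology. The problem is therefore to find the constraints that come from the geometry. Wilson obtains a strong one when $b_2=3$, and leaves the general case open in the following form.

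\begin{quest}[\cite{W2}, after Theorem 0.2]\label{qu:W}
Let $X$ be a Calabi--Yau threefold with $b_2(X)>3$ whose cubic form is smooth and has irreducible Hessian. Suppose that $X$ contains no rigid non-movable surface $E$ with $E^3>0$. Must the real cubic hypersurface have two components, with the K\"ahler cone lying in the cone over the interior of the bounded one?
\end{quest}

Here a {\it Calabi--Yau threefold} is smooth, projective and simply connected, with trivial canonical bundle. An irreducible surface is {\it movable} if some multiple of it moves in a linear system without fixed components. It is {\it rigid} if it persists under all small deformations of $X$.

We show that the answer is yes, and that the reason has little to do with the Calabi--Yau condition. Let $X$ be any smooth complex projective threefold, let $V=N^1(X)_\R$ be its space of real divisor classes, and put $\rho=\dim V$. For $L,x,y\in V$ we write
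$$
F(L)=L^3,\qquad h_L(x,y)=L\cdot x\cdot y .
$$
Thus $h_L$ is, up to a factor, the Hessian of $F$ at $L$. A symmetric form is {\it Lorentzian} if it is nondegenerate with exactly one positive eigenvalue. Following Wilson, the {\it positive index cone} is the open set of $L$ such that $L^3>0$ and $h_L$ is Lorentzian. By the Hodge index theorem it contains the ample cone, and we denote by $P$ the connected component that does so.

At a point of the boundary $\p P$, either $F$ vanishes or $h_L$ is degenerate. If $F$ vanishes on all of $\p P$, then it is {\it hyperbolic} with respect to each $\om\in P$ in the sense of G\aa rding \cite{G}: for every $x\in V$, the polynomial $t\mapsto F(x+t\om)$ has only real roots (Lemma \ref{le:hyp}). Our main result says that any other behavior is caused by a surface in $X$.

\begin{thm}\label{thm:main}
Let $X$ be a smooth complex projective threefold and let $\om$ be an ample class. At least one of the following holds.
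\begin{itemize}
\item[(i)] The form $F$ vanishes on $\p P$, and so is hyperbolic with respect to $\om$.
\item[(ii)] There is a prime divisor $E\subset X$ with $E^3>0$ and $E^2\cdot\om<0$.
\end{itemize}
\end{thm}

The proof is given in \S\ref{ss:refl}. Since a movable surface has $E^2\cdot \om\ge0$, the surface in (ii) is non-movable.

\begin{rmk}\label{rmk:main}\rm
(i) Alternative (ii) cannot be omitted. The blow up of $\PP^3$ at a point has $F=x^3-z^3$, which is not hyperbolic, and its exceptional divisor has $E^3=1$. Calabi--Yau examples are given in \cite[Rmk.~0.1]{W2}.
\MS

\NI (ii) The theorem is a relative of Bogomolov's instability theorem \cite{B}. If $X$ is the projectivization of a rank two bundle over a surface, then $F=3t\alpha^2+\frac14(c_1^2-4c_2)t^3$, where $\alpha$ is a class on the surface and $t$ is the degree on the fiber. When $c_1^2>4c_2$ this is not hyperbolic, so that $X$ contains a non-movable divisor.
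\MS

\NI (iii) The method has a parallel in toric geometry. In \cite[\S3.1]{M} McDuff, following Borisov, restricts the toric structures on a symplectic manifold by applying the Hodge index theorem to the classes of the invariant divisors. She also uses Timorin's description \cite{T} of the cohomology by the volume polynomial, whose derivative along a facet is the volume polynomial of that facet. Similar ingredients appear here, with all the prime divisors of $X$ in place of the facets. The derivative of $F$ along $E$ is three times the intersection form of $E$, and the Hodge index theorem is applied both on $X$ and on $E$.
\end{rmk}

\NI{\bf Calabi--Yau threefolds.} In this case $V=H^2(X;\R)$ and the ample cone is the K\"ahler cone. The next result, proved in \S\ref{ss:cy}, answers Question \ref{qu:W}.

\begin{thm}\label{thm:cy}
Let $X$ be a Calabi--Yau threefold that contains no rigid non-movable surface $E$ with $E^3>0$.
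\begin{itemize}
\item[(i)] The form $F$ is hyperbolic with respect to every K\"ahler class, and $P$ is a connected component of $\{F>0\}$.
\item[(ii)] The linear form $c_2(X)$ is nonnegative on $P$.
\item[(iii)] Suppose that $b_2(X)\ge3$ and that the real hypersurface $\{F=0\}\subset\PP(V)$ is nonsingular. Then it has exactly two components. One of them is a sphere that bounds the convex set $\PP(P)$.
\end{itemize}
\end{thm}

Two cases were known. Wilson \cite[Thm.~0.2]{W2} treats $b_2=3$, for a smooth cubic with irreducible Hessian, by means of the classical geometry of plane cubics. In \cite[Rmk.~4.7]{W1} he treats threefolds with no rigid non-movable surfaces at all. Here there is no assumption on $b_2$, on the Hessian, or on the surfaces with $E^3\le0$.

Rigid non-movable surfaces with $E^3>0$ are numerically very special. We therefore obtain a restriction that holds with no geometric hypothesis.

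\begin{cor}\label{cor:num}
For every Calabi--Yau threefold $X$, either $F$ is hyperbolic with respect to the K\"ahler classes, or there is $E\in H^2(X;\Z)$ with
$$
1\le E^3\le 9,\qquad \rank h_E\le 10-E^3 .
$$
When $b_2\ge14$, the second alternative confines $F$ to a proper algebraic subset of the space of cubic forms.
\end{cor}

For example, take any integral symmetric trilinear form whose cubic is not hyperbolic with respect to any vector, and multiply it by $12$. By \cite{Wall}, the result is the cup product form of simply connected spin $6$-manifolds with arbitrary even $b_3$. By Corollary \ref{cor:num}, none of them carries a Calabi--Yau structure. The form $x_1^3-x_2^3-\dots-x_\rho^3$, $\rho\ge2$, is one such choice, although its positive index cone is nonempty.
\MS

\NI{\bf Movable curves.} We identify curve classes with elements of $V^*$, so that $L^2\in V^*$ is the functional $x\mapsto L^2\cdot x$. Let $\Mm\subset V^*$ be the open convex cone of classes that are positive on every nonzero pseudo-effective divisor class. By \cite{BDPP}, this is the interior of the movable cone of curves. The proof of Theorem \ref{thm:main} rests on the following result, which we establish in \S\ref{ss:sq}.

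\begin{thm}\label{thm:sq}
Let $X$ be a smooth complex projective threefold. Then every $\ga\in\Mm$ equals $L^2$ for a unique $L\in P$. Moreover, every class in $P$ is big.
\end{thm}

Greb and Toma \cite{GT} study the power map on the ample cone, where it is injective but in general does not cover $\Mm$. Lehmann and Xiao \cite{LX2} represent movable classes, in all dimensions, by positive products, which involve birational models of $X$. Theorem \ref{thm:sq} uses the ordinary product on $X$ itself, at the price that $L$ need not be nef. For Calabi--Yau threefolds with $b_2=3$, the bigness of $P$ was proved in \cite[Prop.~1.6]{W2} under further hypotheses, one of which is that $P$ is the cone over the bounded component.
\MS

\NI{\bf Organization of the paper.} In \S\ref{s:index} we collect the properties of $P$ and prove Theorem \ref{thm:sq}. Theorem \ref{thm:main} is proved in \S\ref{s:hyp}. Neither section uses the canonical class in an essential way. The birational geometry of Calabi--Yau threefolds enters only in \S\ref{s:cy}.

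%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The positive index cone}\label{s:index}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout \S\ref{s:index} and \S\ref{s:hyp}, $X$ is a smooth complex projective threefold and $\om\in V$ is a fixed ample class. We use three elementary facts about a Lorentzian form $b$.
\begin{itemize}
\item[(L1)] If $b(u,u)>0$, then $b$ is negative definite on $u^\perp$. Equivalently, $b(u,v)^2\ge b(u,u)b(v,v)$, with equality only for $v\in\R u$. The vectors of positive square form two opposite convex cones, and $b$ is positive on any two vectors from the same cone.
\item[(L2)] If $u\ne0$ and $b(u,u)=0$, then $b$ is negative semidefinite on $u^\perp$.
\item[(L3)] If $u,v,w$ lie in the same one of the two cones, then
$$b(u,u)\,b(v,w)\le 2\,b(u,v)\,b(u,w).$$
\end{itemize}
The last follows from the Cauchy--Schwarz inequality on $u^\perp$.

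Let $E\subset X$ be a prime divisor and let $\widetilde E\to E$ be a resolution. Write $x|_E$ for the pullback of $x\in V$ to $N^1(\widetilde E)_\R$. Then $h_E(x,y)=x|_E\cdot y|_E$, and the intersection form of $\widetilde E$ is Lorentzian. In particular $h_E$ has at most one positive eigenvalue. Also $h_E(\om,\om)>0$.

\subsection{Convexity}

The convexity of $P$ is due to Wilson \cite{W1}. We include a proof because we need the sharper statement (ii) below. The inequalities in (iii) are the formal counterparts of the Khovanskii--Teissier inequality and of its reverse; cf.\ \cite{LX1}.

\begin{lemma}\label{le:conv}
{\rm (i)} If $L_1,L_2,L_3\in P$, then $L_1\cdot L_2\cdot L_3>0$. If $L\in P$, then $L^2$ is positive on $\ov P\smallsetminus\{0\}$.
\MS

\NI{\rm (ii)} Let $L\in P$. Let $M\in V$ be such that $h_M$ has at most one positive eigenvalue and
$$L^2\cdot M>0,\qquad L\cdot M^2\ge0,\qquad M^3\ge0.$$
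Then $L+tM\in P$ for all $t\ge0$. In particular, $P$ is convex.
\MS

\NI{\rm (iii)} For $L,D,A\in\ov P$ we have
\begin{align}
(L^2\cdot D)^3&\ge (L^3)^2\,D^3,\label{eq:KT}\\
(L^2\cdot A)\,D^3&\le 4\,(L^2\cdot D)(D^2\cdot A).\label{eq:rKT}
\end{align}
The first inequality is strict if $L\in P$ and $D\notin\R L$. The function $F^{1/3}$ is concave on $\ov P$.
\end{lemma}

\begin{proof}
(i) Consider the set of pairs $(L,D)\in P\times P$ with $L^2\cdot D>0$ and $L\cdot D^2>0$. It is open and contains the diagonal. At a point of its closure in $P\times P$, both numbers are nonnegative. If one of them vanished, the other would be negative by (L1). So the set is also closed, and hence is all of $P\times P$. Thus $L_2$ and $L_3$ lie in the same cone of $h_{L_1}$ as $L_1$, which gives the first claim.

If $D\in\ov P$ is nonzero, then $L^2\cdot D\ge0$ and $L\cdot D^2\ge0$. By (L1), the first number cannot vanish.

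(ii) Put $L_t=L+tM$. The hypotheses give
$$L_t^3>0,\qquad h_L(L_t,L_t)>0,\qquad h_M(L_t,L_t)>0.$$
Suppose that $k\ne0$ lies in the kernel of $h_{L_t}$. By the symmetry of the triple product, $k$ is orthogonal to $L_t$ for both $h_L$ and $h_M$. Hence $h_L(k,k)<0$ and $h_M(k,k)\le0$. This contradicts $h_{L_t}(k,k)=0$. So $h_{L_t}$ is nondegenerate for all $t\geq0$, and its signature is constant.

(iii) Put $u_j=L^{3-j}\cdot D^j\ge0$. By (L1) and continuity, $u_1^2\ge u_0u_2$ and $u_2^2\ge u_1u_3$. For $L,D\in P$ this gives $u_1^3\ge u_0^2u_3$, and \eqref{eq:KT} follows by continuity. If $L\in P$ and $D\notin\R L$, then $u_1>0$ and $u_1^2>u_0u_2$, so that \eqref{eq:KT} is strict. Concavity follows on expanding $(L+D)^3$.

For $L,D,A\in P$, apply (L3) with $(u,v,w)=(D,L,A)$, first to $h_L$ and then to $h_D$:
$$
(L\cdot D^2)(L^2\cdot A)\le2(L^2\cdot D)(L\cdot D\cdot A),\qquad
D^3\,(L\cdot D\cdot A)\le2(L\cdot D^2)(D^2\cdot A).
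$$
Multiplying these and cancelling positive factors gives \eqref{eq:rKT}, which extends to $\ov P$ by continuity.
\end{proof}

By (i), the slice $\{L\in\ov P:\om^2\cdot L=1\}$ is compact.

\subsection{Movable curves are squares}\label{ss:sq}

Recall that the volume function $\vol$ is continuous on $V$ and is positive exactly on the big classes \cite[\S2.2.C]{Laz}. The next lemma plays the part of \cite[Prop.~4.1]{W1}.

\begin{lemma}\label{le:vol}
Let $L\in V$ be big, and suppose that $L\cdot\om\cdot E\ge0$ for every prime divisor $E$. Then $\vol(L)\ge L^3$.
\end{lemma}

\begin{proof}
After adding a small ample class and rescaling, we may assume that $L$ is the class of an effective integral divisor $Z$ and that $L\cdot\om\cdot E>0$ for all $E$. The sheaf $\Oo_Z$ has a finite filtration whose quotients have the form $\Oo_E(-Z')$, where $E$ is a component of $Z$ and $Z'$ is a divisor on $X$. By Serre duality on the integral Gorenstein surface $E$,
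$$
H^2\bigl(E,\Oo_E(mZ-Z')\bigr)^*=H^0\bigl(E,\Oo_E(K_X+E+Z'-mZ)\bigr).
$$
For large $m$ the line bundle on the right has negative degree with respect to $\om$, so this group vanishes. Hence $H^2(Z,\Oo_Z(mZ))=0$ for large $m$.

The sequence
$$0\to\Oo_X((m-1)Z)\to\Oo_X(mZ)\to\Oo_Z(mZ)\to0$$
now shows that $h^2(X,mZ)$ is eventually nonincreasing, and so is bounded. Therefore
$$
h^0(X,mZ)\ge\chi(X,mZ)-h^2(X,mZ)=\tfrac16m^3L^3+O(m^2).\qedhere
$$
\end{proof}

\NI{\bf Proof of Theorem \ref{thm:sq}.}
The set $\{L\in P:L^2\in\Mm\}$ is open and contains the ample cone. Let $Q$ be its connected component containing that cone.
\MS

\NI{\bf Step 1:} {\it Every $L\in Q$ is big and satisfies $\vol(L)\ge L^3$.}

Let $E$ be a prime divisor. For $L\in Q$, both $L|_E$ and $\om|_E$ have positive square, so $L\cdot\om\cdot E\ne0$ by (L1). Since $Q$ is connected and contains $\om$, this number is positive throughout $Q$. By Lemma \ref{le:vol}, the big classes in $Q$ satisfy $\vol(L)\ge L^3>0$. By continuity of the volume they form a closed subset of $Q$. This subset is also open and nonempty, so it is $Q$.
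\MS

\NI{\bf Step 2:} {\it The map $L\mapsto L^2$ takes $Q$ onto $\Mm$.}

Its derivative at $L$ is $2h_L$, which is nondegenerate. Hence its image is open. Since $\Mm$ is connected, it suffices to show that the image is closed in $\Mm$.

Suppose that $L_j\in Q$ and $L_j^2\to\ga\in\Mm$. Fix a norm on $V$. Because the $L_j$ are big, there is $\delta>0$ such that
$$L_j^3=L_j^2\cdot L_j\ge\delta\,|L_j|\qquad\mbox{for large } j.$$
By \eqref{eq:KT}, we have $(L_j^3)^2\,\om^3\le(L_j^2\cdot\om)^3$, so that $L_j^3$ is bounded. Thus a subsequence converges to some $L$ with $L^2=\ga$. Then $L\ne0$ and $L^3\ge\delta|L|>0$. By Step 1, $\vol(L)\ge L^3$, so $L$ is big. Therefore we may write
$$
L=\eps\om+\sum a_iE_i,
$$
where $\eps>0$, $a_i\ge0$ and the $E_i$ are prime divisors.

We claim that $h_L$ is nondegenerate. The argument is the one used by Alexandrov for mixed volumes; cf.\ \cite{T}. Let $k\ne0$ lie in the kernel of $h_L$. Then $k$ is orthogonal to $L$ for $h_\om$ and for every $h_{E_i}$. Further,
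$$h_\om(L,L)=\ga\cdot\om>0,\qquad h_{E_i}(L,L)=\ga\cdot E_i>0.$$
By the Hodge index theorem, $h_\om(k,k)<0$ and $h_{E_i}(k,k)\le0$. Summing, we find $h_L(k,k)<0$, a contradiction.

Thus $L$ lies in the positive index cone. Since $L$ is a limit of points of $Q$ and $L^2\in\Mm$, it follows that $L\in Q$.
\MS

\NI{\bf Step 3:} {\it Conclusion.}

If $L,L'\in P$ have the same square, then $L-L'$ lies in the kernel of $h_{L+L'}$. Since $L+L'\in P$, we get $L=L'$.

Finally let $D\in P$. By Step 2 and Lemma \ref{le:conv}(i), every element of $\Mm$ is positive on $D$. By duality of convex cones, $D$ is pseudo-effective. Since $P$ is open, $D$ is big.\QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperbolicity}\label{s:hyp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first record what happens in case (i) of Theorem \ref{thm:main}.

\begin{lemma}\label{le:hyp}
Suppose that $F$ vanishes on $\p P$.
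\begin{itemize}
\item[(i)] The cone $P$ is a connected component of $\{F>0\}$, and $F$ is hyperbolic with respect to every $A\in P$.
\item[(ii)] If $\rho\ge3$ and the real hypersurface $Z=\{F=0\}\subset\PP(V)$ is nonsingular, then $Z$ has exactly two components, one of which is the sphere $\PP(\p P)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The connected set $P$ is open and closed in $\{F>0\}$. Since $\PP(\ov P)$ is a compact convex body in an affine chart, every projective line through $[A]$ meets its boundary in two distinct points. The restriction of $F$ to this line has two real roots, and therefore three.

(ii) Let $L\in\p P$ be nonzero. The functional $L^2$ is nonzero because $Z$ is nonsingular, and it is nonnegative on the open set $P$. Hence $L^2\cdot\om>0$. This says that the line joining $[\om]$ to $[L]$ is transverse to $Z$ at $[L]$. Thus each line through $[\om]$ meets $Z$ in two simple points on $\PP(\p P)$ and in one further simple point. These third points form a continuous image of the projective space of lines through $[\om]$. So $Z$ is the disjoint union of two compact connected sets.
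\end{proof}

\subsection{The nearest degenerate class}\label{ss:near}

From now on suppose that $F$ does not vanish identically on $\p P$. On the half space $\{\om^2\cdot L>0\}$ consider the scale invariant function
$$
\phi(L)=\frac{L^3}{(\om^2\cdot L)^3}.
$$
Let $m>0$ be its maximum on $\p P\smallsetminus\{0\}$. Choose a point $D\in\p P$ at which the maximum is attained, scaled so that $\om^2\cdot D=\om^3$. Since $D^3>0$ and $D\notin P$, the form $h_D$ is degenerate.

\begin{lemma}\label{le:near}
{\rm (i)} Suppose that a path $L_s$ starts in $P$ and satisfies $L_s^3>0$ and $L_s^3>m(\om^2\cdot L_s)^3$ for all $s$. Then it stays in $P$.
\MS

\NI{\rm (ii)} If $d\phi_D(x)>0$, then $D+sx\in P$ for all small $s>0$.
\MS

\NI{\rm (iii)} For every nonzero $k\in\ker h_D$, the functional $-k^2$ is positive on $P$ and is a positive multiple of $d\phi_D$.
\end{lemma}

\begin{proof}
(i) The first point at which the path left $P$ would be a nonzero point of $\p P$ with $\phi>m$.

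(ii) By the strict form of \eqref{eq:KT}, we have $\phi(\om)>m$. On the segment from $D$ to $\om$ the denominator of $\phi$ is constant, so $\phi^{1/3}$ is concave there. It follows that $d\phi_D(\om-D)>0$. It also follows that all points of this segment other than $D$ satisfy $\phi>m$, and by convexity they lie in $P$.

Since $d\phi_D\ne0$, the point $D$ has a neighborhood $N$ such that $N\cap\{\phi>m\}$ is path connected. This set meets the segment, and so is contained in $P$ by (i). The claim follows.

(iii) Let $L\in P$. Then $h_L(k,D)=h_D(k,L)=0$, while $h_L(D,D)>0$ by \eqref{eq:KT}. Hence $k^2\cdot L<0$ by (L1). Since $k^2\cdot D=0$, part (ii) now shows that $-k^2$ is positive on the open half space $\{d\phi_D>0\}$. It is therefore a positive multiple of $d\phi_D$.
\end{proof}

Fix a nonzero $k\in\ker h_D$. Theorem \ref{thm:sq} produces the divisor that we need.

\begin{lemma}\label{le:E}
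There is a prime divisor $E$ with $k^2\cdot E>0$.
\end{lemma}

\begin{proof}
If not, $-k^2$ is nonnegative on the pseudo-effective cone, so that $\eps\om^2-k^2\in\Mm$ for every $\eps>0$. By Theorem \ref{thm:sq}, this class equals $L^2$ for some $L\in P$. Since $k^2\cdot D=0$, inequality \eqref{eq:rKT} with $A=\om$ reads
$$
(\eps\,\om^3-k^2\cdot\om)\,D^3\le4\eps\,(\om^2\cdot D)(D^2\cdot\om).
$$
Letting $\eps\to0$, we get $k^2\cdot\om\ge0$. This contradicts Lemma \ref{le:near}(iii).
\end{proof}

\subsection{The reflection argument}\label{ss:refl}

We show that if $E^3\le0$, then a reflection in $E$ carries $D$ to a class that is closer to $\om$ but still lies outside $P$. The reflection is a numerical analog of the one attached to an elliptic ruled surface in \cite{W0}. Unlike that one, it need not preserve $F$ or the integral lattice.
\MS

\NI{\bf Proof of Theorem \ref{thm:main}.}
By Lemma \ref{le:hyp} we may assume that $F$ does not vanish identically on $\p P$. Let $D$, $k$ and $E$ be as in \S\ref{ss:near}. We prove that $E^3>0$ and $E^2\cdot\om<0$.

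The class $k|_E$ has positive square. It is orthogonal to $D|_E$, because $k\in\ker h_D$. By (L1),
\begin{equation}\label{eq:DE}
D^2\cdot E\le0,\quad\mbox{with equality only if } D|_E=0 .
\end{equation}
To see that $E^3>0$, we consider two cases.
\MS

\NI{\bf Case 1:} $D^2\cdot E=0$.

Then $D|_E=0$, which implies that $E\in\ker h_D$. By Lemma \ref{le:near}(iii), applied to both $E$ and $k$, we have $E^2=\lambda k^2$ in $V^*$ for some $\lambda>0$. Hence $E^3=\lambda\,k^2\cdot E>0$.
\MS

\NI{\bf Case 2:} $D^2\cdot E<0$.

Suppose that $E^3\le0$, and put $D_s=D-sE$. Because $k^2\cdot E>0$, parts (ii) and (iii) of Lemma \ref{le:near} show that $D_s\in P$ for small $s>0$. Let $a\in(0,\infty]$ be the first positive zero of $s\mapsto D_s^2\cdot E$. Since
$$\frac{d}{ds}D_s^3=-3D_s^2\cdot E,$$
the function $D_s^3$ is strictly increasing for $0\le s\le a$. The function $\om^2\cdot D_s$ decreases linearly. By Lemma \ref{le:near}(i), $D_s\in P$ for all finite $s$ with $0<s\le a$. Since $\om^2$ is positive on $P$, it follows that $a<\infty$. Thus
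$$
L:=D-aE\in P,\qquad L^2\cdot E=0 .
$$

We next continue along the same line for an equal distance. For $0\le s\le a$ we have
$$
(L-sE)^3=(L+sE)^3-2s^3E^3\ \ge\ (L+sE)^3\ \ge\ D^3 .
$$
Also $\om^2\cdot(L-sE)<\om^2\cdot D$. Applying Lemma \ref{le:near}(i) again, we find that
\begin{equation}\label{eq:in}
D':=L-aE\in P .
\end{equation}

Now $h_L(L,E)=0$, so $h_L(E,E)<0$ by (L1). Hence $V=W\oplus\R E$, where
$$W=\{w\in V:L\cdot E\cdot w=0\}.$$
Let $\si$ be the linear map that fixes $W$ pointwise and takes $E$ to $-E$. It is an isometry of $h_L$.

The class $L|_E$ has square zero, and it is nonzero because $L\cdot E^2\ne0$. By (L2), $h_E$ is negative semidefinite on $W$. Therefore, for $y=w+bE$ with $w\in W$,
$$
h_E(y,y)+h_E(\si y,\si y)=2\bigl(h_E(w,w)+b^2E^3\bigr)\le0 .
$$
Since $D=L+aE$ and $D'=L-aE$, this gives
$$
h_{D'}(\si y,\si y)-h_D(y,y)=-a\bigl(h_E(y,y)+h_E(\si y,\si y)\bigr)\ge0
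$$
for all $y\in V$.

The form $h_D$ is positive semidefinite on the $2$-plane spanned by $D$ and $k$. Hence $h_{D'}$ is positive semidefinite on the image of this plane under $\si$. So $h_{D'}$ is not Lorentzian, contradicting \eqref{eq:in}. Thus $E^3>0$ in this case also.
\MS

Finally, suppose that $E^2\cdot\om\ge0$. Then Lemma \ref{le:conv}(ii) applies with $L=\om$ and $M=E$, and shows that $E\in\ov P$. By \eqref{eq:KT},
$$(D^2\cdot E)^3\ge(D^3)^2E^3>0.$$
This contradicts \eqref{eq:DE}. Hence $E^2\cdot\om<0$.\QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calabi--Yau threefolds}\label{s:cy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a Calabi--Yau threefold and let $E\subset X$ be an irreducible surface. We quote the following facts from \cite[\S\S1--2]{W1}; see also \cite{W0}.
\begin{itemize}
\item[(a)] If $E$ is non-movable, there is a finite sequence of flops $X\dashrightarrow X'$, each in a ray on which the transform of $E$ is negative, after which the transform $E'$ is the exceptional divisor of a primitive contraction. Either $E'$ is contracted to a point (Type II), or it is a conic bundle over its image, which is a smooth curve of some genus $g$ (Type III).
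\item[(b)] A flop in the ray with primitive class $\eta$ replaces $x^3$ by $x^3-n(x\cdot\eta)^3$, and replaces $c_2\cdot x$ by $c_2\cdot x+2n'(x\cdot\eta)$. Here $n$ and $n'$ are positive integers. In particular, in (a) we have $E^3\le E'^3$ and $c_2(X)\cdot E\ge c_2(X')\cdot E'$.
\item[(c)] The surface in (a) is rigid exactly when the contraction has Type II, or has Type III with $g=0$. In these cases $E'^3\le9$ and $E'^3\le8$ respectively.
\item[(d)] If $E$ is movable, then $c_2(X)\cdot E\ge0$. If $E$ is rigid and non-movable with $c_2(X)\cdot E<0$, then $E^3>0$.
\end{itemize}

\subsection{Surfaces that do not deform}

Theorem \ref{thm:main} gives a non-movable surface, whereas Question \ref{qu:W} concerns rigid ones. If $X$ is general in moduli, every non-movable surface is rigid. The next result allows us to dispense with that assumption.

\begin{prop}\label{prop:nonrigid}
If $E$ is non-movable and not rigid, then $E^3\le0$ and $c_2(X)\cdot E\ge0$.
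\end{prop}

\begin{proof}
By (a), (b) and (c), we may assume that $E$ itself is a conic bundle $\pi:E\to C$ over a curve of genus $g\ge1$. We claim that
\begin{equation}\label{eq:g}
E^3\le8(1-g).
\end{equation}
This implies the first assertion. It also implies the second, because by Riemann--Roch
$$
c_2(X)\cdot E=12\chi(\Oo_E)-2E^3=12(1-g)-2E^3\ge4(g-1).
$$

By adjunction, $\Oo_E(-E)$ is the anticanonical bundle of $E$. Put $\Vv=\pi_*\Oo_E(-E)$. This is a bundle of rank three, whose degree we call $v$. Then $E$ is a divisor in $\PP(\Vv)$ of numerical class $2\xi+lf$, where $\xi$ is the tautological class and $f$ is a fiber. Adjunction in $\PP(\Vv)$ gives $l=2-2g-v$. Hence
$$E^3=\xi^2\cdot(2\xi+lf)=v+2-2g.$$
Since $E$ is reduced, the general fiber of $\pi$ is either a smooth conic or a pair of distinct lines.

In the first case the discriminant is a nonzero section of a line bundle of degree $2v+3l=6(1-g)-v$. So $v\le6(1-g)$, and \eqref{eq:g} follows.

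In the second case, the closure of the set of nodes of the general fibers is a section $\Sigma\cong C$. The surface $E$ is singular along $\Sigma$, and is transversally nodal at its general point. Let $N^*$ be the conormal bundle of $\Sigma$ in $X$, which has degree $2-2g$. Let $\Kk=\Oo_X(-E)|_\Sigma$, and call its degree $d$.

The quadratic part of the equation of $E$ is a map $\Kk\to\operatorname{Sym}^2N^*$ with nonzero discriminant. Hence $d\le2-2g$. Restriction to $\Sigma$ gives a surjection $\Vv\to\Kk$. Its kernel $\Vv'$ consists of the linear forms that vanish at the node. Differentiating these along $\Sigma$ gives a map $\Vv'\to N^*\otimes\Kk$, which is generically an isomorphism. Therefore $v-d\le2-2g+2d$, and so
$$E^3=v+2-2g\le3d+4(1-g)\le10(1-g).$$
Since $g\ge1$, this implies \eqref{eq:g}.
\end{proof}

\subsection{Restrictions on the cubic form}\label{ss:cy}
\leavevmode\MS

\NI{\bf Proof of Theorem \ref{thm:cy}.}
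A prime divisor as in Theorem \ref{thm:main}(ii) would be non-movable with $E^3>0$. By Proposition \ref{prop:nonrigid} it would be rigid, contrary to hypothesis. Hence $F$ vanishes on $\p P$, and parts (i) and (iii) follow from Lemma \ref{le:hyp}.

By (d), Proposition \ref{prop:nonrigid} and the hypothesis, $c_2(X)$ is nonnegative on every prime divisor. It is therefore nonnegative on the big cone. This cone contains $P$ by Theorem \ref{thm:sq}, which proves (ii).\QED
\MS

\NI{\bf Proof of Corollary \ref{cor:num}.}
Suppose that $F$ is not hyperbolic with respect to some K\"ahler class. By Theorem \ref{thm:cy}, there is a rigid non-movable surface $E$ with $E^3>0$. Let $E'\subset X'$ be as in (a), and let $r$ be the rank of the form $h_{E'}$ on $X'$. The classes that vanish on the contracted ray form a hyperplane, and they are pulled back from the contracted variety.

In Type II these classes restrict trivially to $E'$, so that $r\le1$. In Type III their restrictions come from a curve and so have square zero, whence $r\le2$. In both cases, (c) gives $r+E'^3\le10$.

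By (b), each flop from $X$ to $X'$ raises the cube of the transform of $E$ by at least $1$, and changes its Hessian by a form of rank one. Hence
$$\rank h_E\le r+(E'^3-E^3)\le10-E^3,\qquad 1\le E^3\le E'^3\le9 .$$

For the last statement, note that for fixed $E\ne0$ the linear map $F\mapsto h_E$ from cubic forms to quadratic forms is onto. The complex quadratic forms of rank at most $9$ have codimension $\binom{\rho-8}{2}$. When $\rho\ge14$ this exceeds $\rho-1$, the dimension of the projective space of choices of $E$. So the cubic forms that admit such an $E$ lie in a proper algebraic subset.\QED
\MS

Projectivity was used above through Lemma \ref{le:vol} and through the decomposition of big classes into divisors. The statement of Theorem \ref{thm:main} makes sense without it.

\begin{quest}
Does Theorem \ref{thm:main} hold for the cubic form on $H^{1,1}(X;\R)$ of every compact K\"ahler threefold $X$?
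\end{quest}

\end{document}
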